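# Line-of-Sight Pursuit in Every Simple Polygon in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A pursuer chases an equally fast evader in a simple polygon with $n$ vertices and geodesic diameter $D$. The players alternate straight moves of length at most one. The evader always knows where the pursuer is. The pursuer has only line-of-sight visibility, and she wins by seeing the evader at distance at most one. Deterministic winning strategies exist for special families, such as monotone and scallop polygons, but not for all polygons. For arbitrary polygons, the known randomized strategy has an exponential bound on its capture time.

We show that one randomized pursuer captures the evader in **every simple polygon** in expected time $n^{O(\log n)}D^3$. She guards a growing convex set, and she has to guess where the evader is hiding only $O(1)$ times each time his territory is halved.

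## 1 Introduction

A pursuer $\mathcal P$ and an evader $\mathcal E$ take turns in a simple polygon $Q$. A move follows a segment in $Q$ of length at most one. The evader has full information, while $\mathcal P$ observes him only when the segment joining them lies in $Q$. She **captures** him when that segment lies in $Q$ and has length at most one. These are the rules of Berry et al. [3]. We write $n$ for the number of vertices of $Q$ and $D\ge 1$ for an upper bound on its geodesic diameter.

Berry et al. ask in which polygons a single pursuer wins, and they give fast deterministic strategies for monotone and scallop polygons. No deterministic strategy can cover all polygons: Isler, Kannan and Khanna [8] exhibit polygons in which the pursuer cannot even find the evader. They also show that randomization helps. Two randomized pursuers capture the evader in polynomial expected time. One pursuer also succeeds, but she must guess afresh when the evader disappears, and the resulting bound is exponential. We know of no subexponential bound for one pursuer in general polygons. Our main theorem provides one.

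**Theorem 1.1.** *In every simple polygon, one randomized line-of-sight pursuer captures the evader in expected time $n^{O(\log n)}D^3$.*

Randomness enters only through a short list of **hints**, each of which is a vertex of $Q$ or a blank.

**Theorem 1.2.** *There is a deterministic pursuer strategy that takes a list of $10\lfloor\log_2 n\rfloor+11$ hints as input and has the following property. For any starting positions and any deterministic evader strategy, some list leads to capture within $O((n+D^3)\log n)$ rounds.*

Thus $O(\log^2 n)$ bits of advice make up for the pursuer's lack of visibility, however often the evader hides. We do not obtain a polynomial expected capture time. That question remains open.

The pursuer stays at the point nearest to the evader in a convex set that she guards. She can do so without guessing. A guess is needed only when the set grows past a place where he might be hiding. We grow the set so that the first such place that really contains him also ends the current stage of the pursuit. After at most four stages, the evader is confined to a region with half as many vertices. Three of these stages use a **Sweep Mode**, which advances a circular front. The last uses a **Run Mode**, which advances along a shortest path.

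Section 2 explains how to guard a convex set and describes Run Mode. Section 3 describes Sweep Mode and proves both theorems. Section 4 lists open problems.

### 1.1 Related work

The closest earlier work is [8], from which we take the scheme of guessing hiding places and restarting after a failure. That paper requires colocation for capture, which is stricter than the condition of [3] used here. Deterministic strategies for one pursuer were given by Noori and Isler [12] for monotone polygons and by Berry et al. [3]. Klein and Suri [10] showed that $O(\log n)$ deterministic pursuers suffice in simple polygons with a minimum feature size. On graphs, restricting the visibility of a single cop can increase the capture time exponentially [9]. Theorem 1.1 rules out such an increase in our setting.

Several of our tools are classical. Guarding a path by tracking a projection goes back to Aigner and Fromme [1]. It is used for planar domains in [4, 5] and underlies the rook's strategy of [3]. Progress by staying on a ray from a distant center is Sgall's lion's strategy [13]. CAT(0) geometry was brought to pursuit games by Alexander, Bishop and Ghrist [2]. Guibas et al. [7] use repeated halving to search a polygon with $O(\log n)$ pursuers. What is new here is a way for one pursuer to pass from one separator to the next with a bounded number of guesses.

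### 1.2 Environmental assumptions

We need neither general position nor a minimum feature size.

The pursuer keeps watching while the evader moves. In particular, when he passes out of sight, she knows which vertex he went behind. The algorithms of [3] use the same information when they refer to the hiding vertex.

The evader knows the pursuer's strategy and all of her past moves. He does not see her random choices except through those moves. In each round he moves first.

## 2 Guarding a Convex Set

Let $X$ be a simple polygon, possibly with an extra triangle glued abstractly along one edge. Its geodesic distance $d$ makes $X$ a CAT(0) space. **Convex** means closed and geodesically convex, and angles are measured inside $X$. The **direction** from $p$ to $e$ is the initial direction of the geodesic between them. The **apparent position** of $e$ from $p$ is $e$ itself if $p$ sees $e$. Otherwise it is the first vertex at which this geodesic bends.

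We use four standard facts. See [6, II.2.4 and II.4.14] for the first two and [11] for shortest paths in polygons.

- **(G1)** A convex set $K$ has a nearest-point projection $\pi_K$, which is 1-Lipschitz. For $p\in K$ and $e\ne p$, we have $p=\pi_K(e)$ exactly when the direction from $p$ to $e$ makes an angle of at least $90^\circ$ with every direction from $p$ into $K$. This condition depends only on that direction and on $K$ near $p$.
- **(G2)** A closed, connected, locally convex set is convex.
- **(G3)** Suppose that segments $yx$ and $yz$ lie in $X$ and meet at an angle less than $180^\circ$. Then the geodesic from $x$ to $z$ is a convex chain in the triangle $xyz$. The region between the chain and the two segments lies in $X$, so $y$ sees the whole chain.
- **(G4)** The points hidden from $p$ form a relatively open set. Its components are the **pockets** of $p$. All points of a pocket have the same apparent position $w$, and the geodesic from $p$ to any point in the closure of the pocket passes through $w$.

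### 2.1 Overview

**Definition 2.1.** The pursuer **holds** a convex set $K$ if, at the end of her move, she stands at $\pi_K(e)$ and knows the direction to the evader's position $e$. The **territory** is the component of $Q\setminus K$ containing $e$. Its **weight** is the number of vertices of $Q$ in it.

A procedure achieves a goal **with $k$ hints** if, against every deterministic evader strategy, some values of its $k$ hints make it achieve that goal or capture the evader. Such procedures can be run in succession, since the hints can be chosen in the order in which they are used.

> **Algorithm 1: Pursuit Strategy**
>
> 1. Run along a shortest path until some convex set is held (Lemma 2.5).
> 2. While $\mathcal E$ is not captured:
>    1. Cut off a room $R$ that contains him, with base $ab$ (Lemma 2.3).
>    2. Let $z$ be the middle vertex of $R$, and let $T$ be the geodesic triangle $abz$.
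>    3. Cross the two-dimensional part of $T$ in at most three sweeps (Lemma 3.3).
>    4. If necessary, run along the rest of $T$ (Lemma 2.5).

Suppose that some point $x$ of the evader's move is visible from $\mathcal P$ and within unit distance of her. She then moves to $x$. From there she sees the end of his move, at distance at most one, and so captures him. Every other evader move is called **safe**. From now on we consider only safe moves.

### 2.2 Following the evader

The first lemma shows that a fixed convex set can be guarded without hints.

**Lemma 2.2.** *Let $K\subset X$ be convex and let $\mathcal P$ stand at $p=\pi_K(e)$. Let $\Omega$ be the component of $X\setminus K$ containing $e$, and suppose that $p$ sees every point of $K\cap\overline\Omega$. Let $\mathcal E$ make a safe move in $X$ from $e$ to $e'$, and put $p_1=\pi_K(e')$.*

*(a) The move stays in $\Omega$.*

*(b) The pursuer can compute $p_1$. If $e'$ is hidden from $p$, then it is hidden from $p_1$. If $p_1\neq p$, then she knows the direction from $p_1$ to $e'$, and $p$ sees the entire first segment of the geodesic from $p_1$ to $e'$.*

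*(c) Suppose that $p_1\ne p$, and that $K$ contains a short segment from $p$ in every direction making an angle less than $\kappa$ with $pp_1$. Then $|p-p_1|\le 1-\sin\kappa$.*

**Proof.** If the whole move is hidden from $p$, then it stays in one pocket. The direction from $p$ to the evader does not change, so $p_1=p$ and all claims hold.

Otherwise let $c_0$ and $c_1$ be the first and last visible points of the move. Let $\hat e$ be the apparent position of $e'$, which $\mathcal P$ knows. By (G4), $c_0$ has the same direction from $p$ as $e$, and $\hat e$ lies on the segment $pc_1$. Hence $\pi_K(c_0)=p$ and $d(c_0,K)=|c_0-p|>1$. This proves (a).

The triangle $pc_0c_1$ lies in $X$, and $c_0c_1$ is its shortest side, so its angle at $p$ is less than $60^\circ$. By (G1), the segment $pc_1$ meets $K$ only at $p$. Therefore $\hat e\in\Omega$, and $p$ sees $q=\pi_K(\hat e)$. We claim that $p_1=q$. If $q=p$, this holds because $e'$ and $\hat e$ have the same direction from $p$.

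Suppose that $q\ne p$. Then $c_0$ and $c_1$ have different directions from $p$, say with $c_1$ to the left of $c_0$. The geodesic triangle $pq\hat e$ has an angle of at least $90^\circ$ at $q$, so its angle at $p$ is acute. Thus $pq$ makes an acute angle with $pc_1$ and an angle of at least $90^\circ$ with $pc_0$. It follows that $q$ lies strictly to the left of $pc_1$.

If $e'$ is visible, then $\hat e=e'$ and the claim is immediate. If it is hidden, then the evader left the ray $pc_1$ on its left side, so the geodesic from $p$ to $e'$ turns left at $\hat e$. By (G3), the geodesic from $q$ to $\hat e$ lies in the triangle $pq\hat e$. Substituting it for the segment $p\hat e$ can only sharpen that turn. So the geodesic from $q$ to $e'$ passes through $\hat e$ and bends there. This proves the claim and, with (G3), all of (b).

For (c), let $\mathbf t$ be the unit vector from $p$ towards $p_1$. The planar triangle $pp_1\hat e$ has an angle of at least $90^\circ$ at $p_1$. Hence
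$$\langle c_1-p,\mathbf t\rangle\ge\langle \hat e-p,\mathbf t\rangle\ge |p-p_1|.$$
The angle between $pc_0$ and $pp_1$ is less than $150^\circ$, and by (G1) it is at least $90^\circ+\kappa$. Since $|c_0-p|>1$, we get $\langle c_0-p,\mathbf t\rangle\le-\sin\kappa$. Subtracting gives $1\ge |c_1-c_0|\ge|p-p_1|+\sin\kappa$. ∎

### 2.3 Rooms

Once the pursuer holds a set, she can confine the evader behind a single segment.

**Lemma 2.3.** *Let $K\subset Q$ be convex with more than one point, and let $p=\pi_K(e)\neq e$. Let $S$ be the maximal segment of $Q$ through $p$ that is perpendicular to the direction to $e$. Let $R$ be the closure of the component of $Q\setminus S$ containing $e$, and put $B=R\cap S$.*

*Then $R$ is a simple polygon and $B$ is an edge of $R$ containing $p$. The other edges of $R$ lie in $\partial Q$, and the angles of $R$ at the ends of $B$ are less than $180^\circ$. Moreover, $R\setminus B$ is disjoint from $K$.*

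We call $R$ the **room** and $B$ its **base**. The room has at least one vertex off its base, and every such vertex is a vertex of $Q$.

**Proof.** Some direction into $K$ makes an angle of at least $90^\circ$ with the direction to $e$. So $S$ extends from $p$ on at least one side. The geodesic from $p$ to $e$ leaves $S$ at once and does not return. The component containing $e$ is therefore bounded by a nondegenerate subsegment $B\ni p$ of $S$ and one arc of $\partial Q$. An angle of at least $180^\circ$ at an end of $B$ would let $B$ continue inside $R$, contrary to the maximality of $S$.

In particular, $R$ has no reflex vertex on $B$. So the geodesic from $p$ to any point of $R\setminus B$ starts strictly on the evader's side of $B$. It makes an acute angle with the direction to $e$, and by (G1) its endpoint is not in $K$. ∎

### 2.4 Run Strategy

The next lemma lets the pursuer take a short step without overlooking the evader.

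**Lemma 2.4.** *Let $W\subset X$ be convex. Let $\sigma\subset W$ be a segment, or a short circular arc bulging out of $W$, with endpoint $q$. Suppose that along the relative interior of $\sigma$, the set $W$ either coincides with $\sigma$ or is bounded by $\sigma$. Suppose also that no vertex of $X$ projects to this relative interior. If $\pi_W(e)$ lies in the relative interior of $\sigma$, then $q$ sees $e$.*

**Proof.** Put $x=\pi_W(e)$. The point $q$ sees $x$. The geodesic from $x$ to $e$ is a segment normal to $\sigma$, since a vertex at which it bent would project to $x$.

Suppose that the geodesic from $q$ to $e$ bends at a vertex $w$. By (G3), $w$ is on a convex chain in the triangle $qxe$. The normals to $\sigma$ between $q$ and $x$ cover this triangle, so $w$ lies on the normal at some point $y\ne q$. The part of that normal from $y$ to $w$ lies between the chain and the sides $qx$ and $xe$, and hence in $X$. Thus $\pi_W(w)=y$, a contradiction. ∎

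**Lemma 2.5 (Run Mode).** *Let $T\subset Q$ be convex and let $\gamma\subset T$ be a nontrivial geodesic starting at the pursuer's position. Suppose that $T$ coincides with $\gamma$ near every other point of $\gamma$, and that $\pi_T(e)\in\gamma$.*

*With one hint and $O(n+D)$ rounds, $\mathcal P$ holds a convex set with more than one point whose territory is disjoint from $T$. Meanwhile $\mathcal E$ does not touch $T\setminus\gamma$.*

**Proof.** Divide $\gamma$ into segments of length at most one by $O(n+D)$ **stops**. Include among the stops all points of $\gamma$ that are projections $\pi_T(w)$ of vertices. The pursuer maintains the invariant that she is at a stop $q$ and that $\pi_T(e)$ lies on $\gamma$ at or beyond $q$. Let the evader move to $e'$.

Suppose first that she sees him at some point $c$ of his move with $\pi_T(c)=q$. Apply Lemma 2.3 to $T$ and $c$, obtaining a room $R$ with base $B\ni q$. Then apply Lemma 2.2 to $B$ and the rest of the move. She moves along $B$ to $\pi_B(e')$ and holds $B$. The territory $R\setminus B$ is disjoint from $T$.

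Now suppose that she sees no such point. The hidden points that project to $q$ form a union of pockets, which is open. So the projection cannot pass through $q$ while he is hidden, and $\pi_T(e')$ is still at or beyond $q$. There are three cases.

- If $\pi_T(e')=q$, then he is hidden behind a vertex $w$ with $\pi_T(w)=q$. She holds $T$ as soon as she knows $w$.
- If $\pi_T(e')$ lies strictly between $q$ and the next stop, then she sees him by Lemma 2.4. She moves to $\pi_T(e')$ and holds $T$.
- Otherwise she moves to the next stop.

Only the first and third cases can be confused. Given the hint $w$, she assumes the first case exactly when he is hidden and $q=\pi_T(w)$. To see that some hint works, consider the play in which she is always told the truth. Take the vertex at which it ends in the first case, or a blank if it ends otherwise. She spends only one round at each stop, so this hint reproduces that play. The run ends at the last stop or earlier. ∎

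## 3 Pursuit in a Room

### 3.1 Overview

Suppose that $\mathcal P$ holds a set, and let $R$ be the room given by Lemma 2.3. Draw its base $B=ab$ horizontally, with $a$ on the left and $R$ locally above. The pursuer stands at $p_0\in B$, and the direction to the evader is vertical. Geodesics and visibility between points of $R$ are the same in $R$ as in $Q$.

Fix a vertex $z$ of $R$ off the base. The geodesics from $a$ and $b$ to $z$ first meet at an **apex** $u$ and then share a possibly trivial **tail** $\gamma$. Their initial parts are the **left chain** and the **right chain**, which together with $B$ bound a **funnel** $F$ [11]. The inner vertices of the chains are reflex vertices of $R$. Both $F$ and $T=F\cup\gamma$ are convex.

Measure **bearings** clockwise from the upward vertical, and orient both chains towards $u$. Bearings decrease along the left chain and increase along the right chain. They all lie in $(-90^\circ,90^\circ)$, and every left bearing exceeds every right bearing.

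Fix a bearing $\nu$ strictly between those of the two last edges. The line through $u$ with bearing $\nu$ meets $B$ at a point $f$. This point lies on the inner side of the line of every chain edge, so $f$ sees all of $F$.

We would like to cross $F$ with a circular front whose center is far behind the base and sees all of $F$. However, the first center must lie directly below $p_0$, and a funnel that leans to one side is not visible from there. We therefore change the center twice. Put
$$N=100D^2 .$$
Each sweep crosses a region of the following kind.

**Definition 3.1.** Let $U\subset W$ be convex subsets of $X$ that lie flat in the plane. Let $A\subset U$ be a circular arc with center $o$ and radius $\rho_0$. We call $W$ a **cap** over $(U,A)$ if the following conditions hold.

- **(C1)** In polar coordinates about $o$, for some closed interval $I$,
$$A=\{(\rho_0,\theta):\theta\in I\},\qquad W\setminus U=\{(\rho,\theta):\theta\in I,\ \rho_0<\rho\le r(\theta)\}.$$
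Here $r$ is continuous and exceeds $\rho_0$ inside $I$, and $N-D\le\rho_0\le r\le N+D$. At each end of $I$, either $r=\rho_0$ or the radial side lies in an edge of $X$.
- **(C2)** The graph of $r$, called the **rim**, has length $O(D)$. It consists of $O(n)$ segments and at most one circular arc, which bulges outward and is not centered at $o$. At most two reflex corners of the rim are local minima of $r$. These are the **forks**.
- **(C3)** Some point of $U\cap\partial X$ sees all of $W$.
- **(C4)** At each end of $A$, the set $U$ contains a small sector of angle $1^\circ$ adjacent to $A$.

### 3.2 Three caps

Let $o_0$ be the point at distance $N$ directly below $p_0$. Glue the triangle $\Delta=o_0ab$ to $R$ along $B$, and call the result $R^*$. The triangle is only a device for computing moves: neither player will stand in $\Delta\setminus B$. Let $U_0$ be the sector of $\Delta$ with center $o_0$ and radius $N$. Its arc $A_0$ is tangent to $B$ at $p_0$.

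**Lemma 3.2.** *There are convex sets $B\subset F_1\subset\dots\subset F_k=F$, with $k\le3$, and arcs $A_j$ for $1\le j<k$, such that:*

*(a) $F_1\cup\Delta$ is a cap over $(U_0,A_0)$ in $R^*$;*

*(b) for $1\le j<k$, the set $F_{j+1}$ is a cap over $(F_j,A_j)$ in $R$, and $F_j$ coincides with $F$ near each point of $F_j\setminus A_j$.*

**Proof.** The centers $o_1$ and $o_2$ will be at distance $N$ from $u$, with $u-o_j$ having a bearing $\nu_j$ chosen below. Put $\nu_0=0$. Since $D/N\le 1/100$, the radial direction from $o_j$ at any point of $F$ has a bearing within $0.6^\circ$ of $\nu_j$.

Call a left edge **good** for a center if its bearing exceeds the radial bearing. Call a right edge good if its bearing is less than the radial bearing. This does not depend on the point chosen on the edge. The polar angle is strictly monotone along good edges. If an edge is good, then so are all earlier edges of its chain. Comparing the two last edges at $u$ shows that at least one chain is entirely good.

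*First cap.* If both chains are good for $o_0$, take $F_1=F$. Otherwise, by symmetry, assume that the left chain is good. Let $v$ be the start of the first bad right edge. All left edges, and all right edges after $v$, have bearings in $(-1^\circ,90^\circ)$. So does $\nu$. Put
$$\nu_1=30^\circ\ \text{ if }\nu\ge45^\circ,\qquad \nu_1=60^\circ\ \text{ otherwise.}$$
The distance from $o_1$ increases along all of these edges.

Follow the circle about $o_1$ through $v$, moving leftward from $v$. Its bearing is within $1^\circ$ of $\nu_1-90^\circ$, so it enters the interior of $F$ and climbs. Because it climbs, it misses $B$ and the right chain before $v$. It misses the right chain after $v$ because the distance from $o_1$ increases there. So it first returns to $\partial F$ at a point $c\neq u$ of the left chain.

Let $A_1$ be the arc from $v$ to $c$, and let $F_1$ be the part of $F$ on the base side of $A_1$. The polar angle about $o_0$ decreases strictly from $v$ to $c$. Thus $A_1$ and the good parts of the chains that lead to it form a rim.

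*Second cap.* Consider the remaining chains, from $c$ and from $v$ to $u$. If both are good for $o_1$, take $F_2=F$. Otherwise put $\nu_2=\nu$, so that $15^\circ\le|\nu_2-\nu_1|\le61^\circ$. If $\nu>\nu_1$, then the left chain is good. If $\nu<\nu_1$, then the right chain is good. Let $v'$ be the first point of the other remaining chain at which a bad piece starts.

Follow the circle about $o_2$ from $v'$ towards the good chain. It makes an angle between $27^\circ$ and $77^\circ$ with the outward radial direction from $o_1$. So it enters the interior of $F\setminus F_1$. Along it, the distance from $o_1$ increases and the polar angle about $o_1$ is strictly monotone. It therefore misses $A_1$ and the part of the bad chain before $v'$.

After $v'$, the edges of the bad chain have bearings within $62^\circ$ of $\nu$. So the distance from $o_2$ increases along them, and the circle misses them too. It therefore ends on the good chain. Call this arc $A_2$, and let $F_2$ be the part of $F$ on its base side. Again $A_2$ and the good parts of the remaining chains form a rim.

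*Third cap.* The radial bearing from $o_2$ at $u$ is exactly $\nu$, so both chains are good for $o_2$. Their remaining parts form a rim over $A_2$. Take $F_3=F$.

It remains to check the other conditions. Each set is locally convex, and hence convex by (G2). For (C3), use $o_0$ in the first cap and $f$ in the others. Condition (C4) is clear for $U_0$. It holds for $F_1$ and $F_2$ because each new arc crosses the previous radial lines at angles above $10^\circ$, and likewise the previous level curves. These curves are horizontal lines for $A_1$ and circles about $o_1$ for $A_2$.

Finally, along a good chain the angle between the edge and the outward radial direction decreases. So once the radius starts to increase along a chain, it keeps increasing. It also increases along each new arc from its starting point $v$ or $v'$. Hence each chain contributes at most one fork. ∎

### 3.3 Sweep Strategy

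**Lemma 3.3 (Sweep Mode).** *Let $W$ be one of the caps of Lemma 3.2, over $(U,A)$. Suppose that $\mathcal E$ is at $e\in R\setminus B$ and that $\mathcal P$ stands at $\pi_U(e)\in A\cap R$. With three hints and $O(n+D^3)$ rounds, she holds $W$ at a point of $R$. Meanwhile $\mathcal E$ stays in $R\setminus B$.*

**Proof.** Let $X$ be $R^*$ or $R$, as appropriate, and put $\eta=1/(6N)$. The radius of a point means its distance from the center $o$.

**Fronts and levels.** A **front** is an arc $A'$ of radius $\rho\ge\rho_0$ about $o$, lying over $I$. Its interior must be strictly below the rim, and its ends must lie on the rim or on the radial sides. Let $K$ be $W$ with the points radially beyond $A'$ removed. For $\rho'\ge\rho$, let $K_{\rho'}$ consist of $K$ and those removed points whose radius is at most $\rho'$.

These sets contain $U$ and are convex by (G2). They vary continuously with $\rho'$, and so does the projection of a fixed point onto them. The pursuer maintains the invariant
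$$p=\pi_K(e)\in A'\cap R,$$
starting with $A'=A$ and $K=U$.

Choose a finite set of radii, called **levels**. Include $\rho_0$, the radii of the ends and corners of the rim, and the values of $r$ at its local extrema. Include also the radii of all rim points of the form $\pi_W(w)$ with $w$ a vertex of $X$. Add further levels until consecutive levels differ by at most $\eta$ and cut the rim into pieces of length at most $\eta$. There are $O(n+D/\eta)=O(n+D^3)$ levels. Every round will end the sweep or advance the front to the next level or beyond.

Consider one round. Let $\rho^+$ be the first level above $\rho$, and let $\Omega$ be the component of $X\setminus K$ containing $e$.

**Visibility.** We claim that for $\rho\le\rho'<\rho^+$, the point $p$ sees every $x\in K_{\rho'}\cap\overline\Omega$.

Suppose instead that the geodesic from $p$ to $x$ bends at a vertex $w$. By convexity, $w\in K_{\rho'}$. Every vertex in $W\setminus U$ lies on the rim at a level, so in fact $w\in K$. Let $s$ be the point given by (C3). By (G3), the geodesic is a convex chain in the triangle $spx$. The segment $sw$ lies in $K$, joins two points of $\partial X$, and separates $p$ from $x$. This is impossible, since both points lie in $\overline\Omega$. The claim follows.

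**Following.** Lemma 2.2 now applies to a safe move from $e$ to $e'$ in $R$. Put $p_1=\pi_K(e')$ and $\delta=|p-p_1|$.

If $p_1\notin A'$, then $K$ and $W$ coincide near $p_1$, and $p_1\in R$. The pursuer moves to $p_1$ and holds $W$.

Otherwise $p$ and $p_1$ both lie on $A'$. If they differ, the chord $pp_1$ makes an angle $\kappa$ with the arc, where $\sin\kappa=\delta/(2\rho)$. The set $K$ contains all directions from $p$ within $\kappa$ of this chord. On the outer side this holds because $K$ contains the arc. On the inner side it follows from (C1) and (C4), since $2\kappa<1^\circ$. By Lemma 2.2(c), $\delta\le 1-\delta/(2\rho)$. As $2\rho+1\le 3N$, we obtain
$$\delta\le 1-2\eta. \tag{1}$$

**The base.** In the second and third caps we have $B\subset K$. Applying Lemma 2.2(a) to the move up to its first contact with $B$ shows that no such contact occurs.

In the first cap, the front may dip below $B$. Suppose that $p_1\in A'$ lies on or below $B$. Let $y$ be the point where the ray from $o$ through $p_1$ meets $B$, and put $t=|y-p_1|$. The chord $pp_1$ has slope at most $D/N$, and $p$ is not below $B$. Hence $t\le2D/N$, and (1) gives
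$$|p-y|^2=\delta^2+t^2+\frac{t\delta^2}{\rho}\le 1-\frac1{3N}+\frac{4D^2}{N^2}+\frac{2D}{N^2}<1. \tag{2}$$

Now suppose that the evader first touches $B$ at $y$, and consider his move up to that point. By Lemma 2.2(a), $y\notin K$. So $y$ lies radially beyond a point $p_1=\pi_K(y)$ of $A'$. Since $p_1$ sees $y$, so does $p$, by Lemma 2.2(b). By (2), the move was not safe. Thus he stays in $R\setminus B$ in every cap.

**Advancing.** Suppose that $p_1\in A'$, and put $p^+=\pi_{K_{\rho^+}}(e')$. The visibility claim shows that $p$ sees $\pi_{K_{\rho'}}(e')$ for every $\rho'<\rho^+$. By continuity, $p$ sees $p^+$.

We show next that $d(p_1,p^+)\le2\eta$ and that the pursuer can determine $p^+$. By (1), she can then reach it in one straight move. If $e'\in K_{\rho^+}$, the same estimates put him in sight and within unit distance, so we may ignore that possibility.

Let $q$ be the rim point on the ray from $o$ through $p_1$. If $q\ne p_1$, then by (G1) the geodesic from $p_1$ to $e'$ starts radially outward. It stays radial until it reaches $q$ or $e'$.

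*Case 1: the radius of $q$ is at least $\rho^+$.* Then $p^+$ is the point of this ray with radius $\rho^+$.

If $p^+$ lies below $B$, the pursuer goes instead to the point $y$ where the ray meets $B$. This is the projection of $e'$ onto $K_{|y-o|}$. She sees it by Lemma 2.2(b), and she can reach it by (2).

*Case 2: the radius of $q$ is less than $\rho^+$.* Exactly one piece $\sigma$ of the rim over $A'$ rises from $q$ to a point $q^+$ of radius $\rho^+$. Follow the point $x(\rho')=\pi_{K_{\rho'}}(e')$ as $\rho'$ increases from $|q-o|$ to $\rho^+$. It starts at $q$.

It never lies strictly below the rim. If it did, the geodesic from $x(\rho')$ to $e'$ would start radially. Extending that geodesic inward would show that $x(|q-o|)$ is also strictly below the rim, whereas it equals $q$.

So $x(\rho')$ moves along $\sigma$. If its radius is ever less than $\rho'$, then $K_{\rho'}$ and $W$ coincide near it, and it equals $\pi_W(e')$. This leaves three possibilities.

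1. We have $p^+=q=\pi_W(e')$.
2. The point $p^+=\pi_W(e')$ lies in the relative interior of $\sigma$.
3. We have $p^+=q^+$.

If the pursuer sees $e'$, she knows which of these holds. Suppose that she does not. By Lemma 2.2(b), $e'$ is hidden from $p_1$. It is then hidden from $q$ as well: if $q\neq p_1$, the radius of $q$ is not a level, so the geodesic passes straight through $q$. Lemma 2.4 now excludes the second possibility.

In the first possibility, the apparent position of $e'$ from $q$ is a vertex $w$ with $\pi_W(w)=q$. Given the hint $w$, she assumes the first possibility exactly when he is hidden and $q=\pi_W(w)$. In each of the first two possibilities she moves to $p^+$ and holds $W$.

In both cases $d(p_1,p^+)\le 2\eta$, because $p^+$ is reached from $p_1$ by a radial segment and a piece of rim, each of length at most $\eta$.

**The new front.** If the sweep has not ended, the pursuer now stands at $\pi_{K_{\rho'}}(e')$, a point of radius $\rho'\ge\rho^+$. Consider the fronts of radius $\rho'$ over $A'$ that contain her position.

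If there is exactly one, she adopts it. The corresponding set coincides with $K_{\rho'}$ near her, so the invariant holds.

If there is none, then $K_{\rho'}$ and $W$ coincide near her, so she is at $\pi_W(e')$. She learns the direction to the evader by looking or, if he is hidden, from the hint $w$. She then holds $W$.

If there are two, she is at a local minimum of $r$. If this point is not a fork, then the rim is tangent to the circle there. Again she is at $\pi_W(e')$ and finishes in the same way.

A fork is a reflex vertex of $X$, so the directions there are linearly ordered. She learns the direction to the evader by looking, or from a separate hint naming his apparent position. That direction lies at least $90^\circ$ beyond one end of the interval of directions into $K_{\rho'}$. She adopts the front at that end. This adds directions only beyond the other end, so the invariant holds by (G1).

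**Hints.** Each of the at most two forks is reached at most once and uses at most one hint. Consider the play in which the pursuer is always told the truth. If it ends with the evader hidden behind a vertex that she has to be told, let the remaining hint $w$ be that vertex. Otherwise let it be blank.

The front moves past each point $q$ in the round in which $q$ is examined, so no point is examined twice. Thus $w$ cannot end the sweep too early, and these three hints reproduce the truthful play. The number of levels bounds the number of rounds. ∎

### 3.4 Catching the Evader

**Lemma 3.4.** *Suppose that $\mathcal P$ holds a convex set with more than one point whose territory has weight $m$. With ten hints and $O(n+D^3)$ rounds, she holds such a set whose territory has weight at most $m/2$.*

**Proof.** Form the room $R$ of Lemma 2.3. It has at most $m$ vertices off its base. List them in boundary order from $a$ to $b$, and let $z$ be a middle one. The geodesic from $a$ to $z$ separates the vertices before $z$ from those after it. So every component of $R\setminus T$ contains at most $m/2$ vertices.

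The direction from $p_0$ to the evader is vertical, so $p_0=\pi_{U_0}(e)\in A_0$. Sweep the first cap of Lemma 3.2. The pursuer then holds $F_1$.

In general, suppose that she holds $F_j$ with $j<k$. If she is on $A_j$, she sweeps the next cap. If she is not, then $F_j$ and $F$ coincide near her, so she already holds $F$. Thus she holds $F$ after at most three sweeps, using at most nine hints. The evader is still in $R\setminus B$.

If she is not at $u$, or if the tail is trivial, then $F$ and $T$ coincide near her and she holds $T$. Otherwise $\pi_F(e)=u$, so $\pi_T(e)\in\gamma$, and she applies Lemma 2.5 with one more hint. The evader does not touch $B$ during the run. In either case the new territory lies in a component of $R\setminus T$. ∎

**Proof of Theorem 1.2.** Let $T=\gamma$ be a geodesic from the pursuer's position to a vertex different from it. By Lemma 2.5, one hint lets her hold a set whose territory has weight at most $n$.

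Now apply Lemma 3.4 repeatedly. By Lemma 2.3, every territory has weight at least one. So the evader is captured during the first $\lfloor\log_2n\rfloor+1$ applications. This takes at most $10\lfloor\log_2 n\rfloor+11$ hints and $O((n+D^3)\log n)$ rounds. ∎

**Proof of Theorem 1.1.** Let $h$ be the number of hints and $\tau$ the time bound in Theorem 1.2. The pursuer makes a sequence of attempts. For each attempt she draws $h$ independent hints uniformly from the $n+1$ possibilities, and she follows the strategy of Theorem 1.2 from her current position. She abandons the attempt after $\tau$ rounds, or earlier if an instruction cannot be carried out.

Condition on the history before an attempt and on all of the evader's own random choices. His strategy is then deterministic and independent of the new hints. By Theorem 1.2, the attempt succeeds with conditional probability at least $(n+1)^{-h}$. The expected capture time is therefore at most
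$$\tau\,(n+1)^{h}=n^{O(\log n)}D^3 .\qquad ∎$$

## 4 Conclusion

One line-of-sight pursuer can catch an equally fast evader in any simple polygon in quasi-polynomial expected time. She needs $O(\log n)$ correct guesses in total, regardless of how often he disappears.

The main remaining question is whether the expected capture time is polynomial in $n$ and $D$. Each of our hints may cost a factor of order $n$ in probability, while ten of them only halve the territory. After a correct guess the evader may leave the small pocket in which he was found and move to a large one, so weighting the guesses by pocket size does not by itself close the gap. We have no superpolynomial lower bound.

Two variants are also not covered by our proof. In the first, the pursuer observes the evader only between moves. In the second, capture requires colocation. Lemma 2.2 is where our sensing and capture conventions enter, and it is the natural starting point for both.
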